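\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title{\bf A short proof of normal approximation\\ for stabilizing functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
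We give a short proof of the Berry--Esseen bounds of Lachi\`eze-Rey, Schulte and Yukich for sums of exponentially stabilizing scores of marked Poisson and binomial point processes on semi-metric spaces. A single argument covers both kinds of input, as well as independent points with different distributions. It rests on Stein's equation, the tangent line inequality for convex functions, and the inequalities of H\"older and Efron--Stein. It uses neither Malliavin calculus nor any earlier normal approximation theorem. The hypotheses are unchanged, and only the first term of the original bounds remains.
\end{abstract}

\section{Introduction}

Consider a measurable space $(\XX,\mathcal F)$ carrying a $\sigma$-finite measure $\Q$ and a measurable semi-metric $\dd$. Write $\cP_s$, $s\ge1$, for a Poisson process with intensity measure $s\Q$ and, if $\Q(\XX)=1$, write $\cX_n$ for a sample of $n$ independent points with law $\Q$. The points may carry i.i.d.\ marks. This paper concerns the sums
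\begin{equation}\label{sums}
H_s:=\sum_{x\in\cP_s}\xi_s(x,\cP_s)\qquad\text{and}\qquad H_n':=\sum_{x\in\cX_n}\xi_n(x,\cX_n),
\end{equation}
in which the score of a point is determined by the configuration within a random distance of it, its radius of stabilization. Edge lengths of nearest neighbor graphs, volumes of Voronoi approximations and face numbers of random polytopes have this form. The problem is to bound the Kolmogorov distance
\[
d_K(Y,N):=\sup_{z\in\R}|\Prob(Y\le z)-\Prob(N\le z)|
\]
between the standardized sum $Y$ and a standard Gaussian variable $N$. The benchmark is the classical Berry--Esseen rate, which is the reciprocal of the standard deviation of the sum.

Central limit theorems under stabilization were developed in \cite{PY01}, and dependency graphs give the benchmark rate for Poisson input up to logarithmic factors \cite{PY05}. Lachi\`eze-Rey, Schulte and Yukich \cite{LSY} obtained the rate without such factors, for both kinds of input. Their proof starts from two different general theorems: the second order Poincar\'e inequality of \cite{LPS}, proved by Malliavin calculus, and the bound of \cite{LRP} for functions of independent variables, which builds on \cite{Chat}. Moments and non-vanishing probabilities of first and second order differences are then estimated for each kind of input.

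The general theorems have since been simplified. Shao and Zhang \cite{SZ19} showed how to exploit monotonicity properties of the solution of Stein's equation. Their idea was carried to the Poisson space in \cite{LRPY,T,TY}; for functions of independent variables see \cite{Z,SZ25,Do}. The most streamlined treatment of Poisson scores known to us is that of Trauthwein and Yukich \cite{TY}. It proceeds through a Malliavin--Stein inequality with five integral terms and does not cover binomial input. The add-one cost approach of \cite{SBP} covers both kinds of input, again by separate arguments.

Our aim is to prove the main theorem of \cite{LSY} in full by one elementary argument. We work with a sequence of independent points, each of which may be absent. Binomial input is of this type, and so is Poisson input after conditioning on an event of probability close to one. The argument has three steps.

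(i) Convexity bounds the Kolmogorov distance by the standard deviations of two sums $T_+$ and $T_-$, without remainder terms (Lemma \ref{stein}).

(ii) Let $D_i$ be the change caused by deleting the $i$th point. Since $D_iD_i=D_i$, and since a score is itself the change in that score when its point is deleted, one $L^4$ estimate controls the scores and their first and second differences together (Lemma \ref{diff}).

(iii) The Efron--Stein inequality turns this estimate into a bound on $\Var T_\pm$ (Lemma \ref{var}). Every sum of dependent terms in (ii) and (iii) is handled by the same application of H\"older's inequality (Lemma \ref{sum}).

Several ingredients are borrowed. Resampling one coordinate and then applying the Efron--Stein inequality is Chatterjee's scheme \cite{Chat}. Lemma \ref{stein} is a variant of the bounds of Shao and Zhang \cite{SZ19,Z,SZ25}, and its idea is theirs; we only recast the proof as a pair of tangent line inequalities. Interpolating between a $(4+p)$th moment and a probability of non-vanishing comes from \cite{LPS,LSY}, and working with $L^4$ norms of differences is also the approach of \cite{TY}. Approximating a Poisson process by an array of rare points is classical. What we add is the reduction of both cases to one model and the short treatment of that model in steps (ii) and (iii).

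Section \ref{results} contains the assumptions and results. Section \ref{bounds} proves two general inequalities for functions of independent variables, and Section \ref{proofs} applies them to sums of scores.

\section{Main results}\label{results}

The setting is that of \cite{LSY}. The semi-metric $\dd$ is symmetric, vanishes on the diagonal and satisfies the triangle inequality. We put $B(x,r):=\{y\in\XX:\dd(x,y)\le r\}$ and assume that, for some $\kappa,\gamma>0$,
\begin{equation}\label{growth}
\Q(B(x,r))\le\kappa r^\gamma,\qquad x\in\XX,\ r\ge0.
\end{equation}
In \cite{LSY} this is assumed in differential form: balls of radius zero are understood to be null sets, and the two-sided upper derivative of $r\mapsto\Q(B(x,r))$ is at most $\kappa\gamma r^{\gamma-1}$. That form implies \eqref{growth}. Indeed, it makes $\Q(B(x,r))-\kappa r^\gamma$ a continuous function of $r>0$ with non-positive upper derivative, hence a non-increasing one, and this function tends to $0$ as $r\downarrow0$.

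Marks are drawn from a probability space $(\MM,\mathcal F_\MM,\Q_\MM)$. We write $\widehat\XX:=\XX\times\MM$ and $\widehat B(x,r):=B(x,r)\times\MM$, and from now on $\cP_s$ and $\cX_n$ are the marked processes. Let $\mathbf N$ be the space of $\sigma$-finite counting measures on $\widehat\XX$ with its usual $\sigma$-field; we use set notation for its elements. A \emph{score} is a measurable map $\xi:\widehat\XX\times\mathbf N\to\R$. A measurable map $R:\widehat\XX\times\mathbf N\to\R$ is a \emph{radius of stabilization} for $\xi$ if
\begin{equation}\label{radius}
\xi(\hat x,\cM\cup\{\hat x\}\cup\widehat\cA)=\xi\big(\hat x,(\cM\cup\{\hat x\}\cup\widehat\cA)\cap\widehat B(x,R(\hat x,\cM\cup\{\hat x\}))\big)
\end{equation}
whenever $\hat x=(x,m)\in\widehat\XX$, $\cM\in\mathbf N$, and $\widehat\cA\subset\widehat\XX$ has at most seven points.

Fix a measurable set $K\subset\XX$, a number $p\in(0,1]$ and positive constants $C_{stab}$, $c_{stab}$, $\alpha_{stab}$, $C_p$, $C_K$, $c_K$, $\alpha_K$. We call these numbers, together with $\kappa$ and $\gamma$, the \emph{parameters}. Put $\dd_s:=s^{1/\gamma}\dd$. Given a point process $\Pi$ on $\widehat\XX$, we say that $(\xi,\Pi)$ is \emph{admissible at scale $s$} if $\xi$ has a radius of stabilization $R$ such that
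\begin{align}
\Prob\big(R(\hat x,\Pi\cup\{\hat x\})\ge r\big)&\le C_{stab}\exp\big(-c_{stab}(s^{1/\gamma}r)^{\alpha_{stab}}\big),\label{stab}\\
\E|\xi(\hat x,\Pi\cup\{\hat x\}\cup\widehat\cA)|^{4+p}&\le C_p,\label{mom}\\
\Prob\big(\xi(\hat x,\Pi\cup\{\hat x\}\cup\widehat\cA)\ne0\big)&\le C_K\exp\big(-c_K\dd_s(x,K)^{\alpha_K}\big)\label{decay}
\end{align}
for all $x\in\XX$, $r\ge0$ and $\cA\subset\XX$ with $|\cA|\le7$. Here $\hat x$ and $\widehat\cA$ arise from $x$ and $\cA$ by attaching marks with law $\Q_\MM$, independent of each other and of $\Pi$. For $\Pi=\cP_s$, and for $\Pi=\cX_{n-8}$ with $s=n$, these are the conditions of \cite{LSY} on exponential stabilization, moments, and decay with the distance to $K$.

Let $\alpha:=\min\{\alpha_{stab},\alpha_K\}$, $c:=\min\{c_{stab},c_K\}$ and, as in \cite{LSY},
\[
I_{K,s}:=s\int_\XX\exp\big(-\beta\,\dd_s(x,K)^\alpha\big)\,\Q(dx),\qquad\text{where }\beta:=\frac{cp}{36\cdot4^{\alpha+1}}.
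\]
We assume throughout that $I_{K,s}<\infty$, since otherwise the bounds are void, and that the variances by which we divide are positive. That they are finite is part of the proof.

\begin{theo}\label{main}
There is a constant $\tilde C$, depending only on the parameters, with the following properties.
\begin{itemize}
\item[(a)] If $s\ge1$ and $(\xi_s,\cP_s)$ is admissible at scale $s$, then
\[
d_K\bigg(\frac{H_s-\E H_s}{\sqrt{\Var H_s}},N\bigg)\le\tilde C\,\frac{\sqrt{I_{K,s}}}{\Var H_s}.
\]
\item[(b)] If $n\ge9$ and $(\xi_n,\cX_{n-8})$ is admissible at scale $n$, then
\[
d_K\bigg(\frac{H_n'-\E H_n'}{\sqrt{\Var H_n'}},N\bigg)\le\tilde C\,\frac{\sqrt{I_{K,n}}}{\Var H_n'}.
\]
\end{itemize}
\end{theo}

The benchmark rate follows as soon as the variance is comparable to $I_{K,s}$.

\begin{coro}\label{rate}
If $I_{K,s}\le C_0\Var H_s$ in Theorem \ref{main}(a), then the distance there is at most $\tilde C\sqrt{C_0}/\sqrt{\Var H_s}$. The same holds for $H_n'$ in Theorem \ref{main}(b).
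\end{coro}

Both parts of Theorem \ref{main} come from one statement about independent points. Let $X=(X_1,X_2,\dots)$ be a finite or infinite sequence of at least eight independent random elements of $\widehat\XX\cup\{\partial\}$, where the extra symbol $\partial$ stands for an absent point. Let $x_i\in\XX\cup\{\partial\}$ be the location of $X_i$. Given $x_i\ne\partial$, the mark of $X_i$ has law $\Q_\MM$ and is independent of $x_i$. We require that
\begin{equation}\label{intensity}
\sum_i\Prob(x_i\in B)\le s\,\Q(B),\qquad B\in\mathcal F.
\end{equation}
Let $\eta$ be the point process formed by the points $X_i\neq\partial$, and $\eta^L$ the one formed by those with $i\notin L$.

\begin{theo}\label{indep}
Suppose that $(\xi,\eta^L)$ is admissible at scale $s$ for every set $L$ of eight indices. Then the series $H:=\sum_{x\in\eta}\xi(x,\eta)$ converges absolutely almost surely, and
\[
\E H^4\le\tilde C(1+I_{K,s})^4,\qquad d_K\bigg(\frac{H-\E H}{\sqrt{\Var H}},N\bigg)\le\tilde C\,\frac{\sqrt{I_{K,s}}}{\Var H},
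\]
where $\tilde C$ depends only on the parameters.
\end{theo}

\noindent{\em Remarks.} (i) {\em Comparison with \cite{LSY}.} With $I=I_{K,s}$ and $V=\Var H_s$, Theorem 2.1(a) of \cite{LSY} bounds the distance by a multiple of
\[
\frac{\sqrt I}{V}+\frac{I}{V^{3/2}}+\frac{I^{5/4}+I^{3/2}}{V^2},
\]
and part (b) is the analogue for $H_n'$ with $I$ in place of $I^{5/4}$. Theorem \ref{main} keeps only the first summand, so it implies both parts. In particular, it can replace that theorem in all the applications given there.

\smallskip
\noindent(ii) {\em Comparison with \cite{TY}.} For Poisson input, a one-term bound of this shape already appears in \cite{TY}. There the scores have fifth moments, are summed over a window of finite measure, and satisfy a localization condition weaker than stabilization. We make no claim under that weaker condition. We have not seen the one-term bound for binomial input, or Theorem \ref{indep}, stated before.

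\smallskip
\noindent(iii) {\em External input.} Apart from basic facts on martingales and Poisson processes, the only result we quote is the following textbook property of Stein's equation \cite[Lemmas 2.2 and 2.3]{CGS}. Let $\Phi$ be the distribution function of $N$. For each $z\in\R$ there is a bounded, absolutely continuous function $f_z$ with
\begin{equation}\label{steineq}
f_z'(u)=uf_z(u)+\mathbf 1_{\{u\le z\}}-\Phi(z),\qquad u\ne z,
\end{equation}
such that $u\mapsto uf_z(u)$ is non-decreasing with values in $[-1,1]$.

\section{Stein and Efron--Stein bounds}\label{bounds}

In this section $X=(X_1,X_2,\dots)$ is any finite or infinite sequence of independent random elements, and $X'$ is an independent copy of $X$. Put $Z_i:=(X_i,X_i')$ and $\cG_i:=\sigma(Z_1,\dots,Z_i)$. Let $X^i$ be the sequence $X$ with $X_i$ replaced by $X_i'$. For a square integrable $F=f(X)$ define
\[
F^i:=f(X^i),\qquad\Delta_i:=F-F^i,\qquad A_i:=\E[\Delta_i\mid\cG_i].
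\]
With the convention $a^+:=\max\{a,0\}$ and $a^-:=\min\{a,0\}$, set
\begin{equation}\label{T}
T_\pm:=\sum_iA_i^\pm\Delta_i.
\end{equation}
If $\sum_i\E\Delta_i^2<\infty$, these series converge absolutely in $L^1$, because $\E|A_i\Delta_i|\le\E\Delta_i^2$.

\begin{lemm}\label{stein}
If $\Var F>0$ and $\sum_i\E\Delta_i^2<\infty$, then
\[
d_K\bigg(\frac{F-\E F}{\sqrt{\Var F}},N\bigg)\le\frac{2}{\Var F}\max_\pm\sqrt{\Var T_\pm}.
\]
\end{lemm}

\begin{proof}
We may assume that $\E F=0$ and $\Var F=1$. Let $G:\R\to\R$ be Lipschitz. The variables
\[
\E[A_i\mid X]=\E[F\mid X_1,\dots,X_i]-\E[F\mid X_1,\dots,X_{i-1}]
\]
sum to $F$ in $L^2$, so $\E[FG(F)]=\sum_i\E[A_iG(F)]$. Interchanging $X_i$ and $X_i'$ preserves the joint law, interchanges $F$ and $F^i$, and changes the sign of $A_i$. Hence $\E[A_i^\mp G(F)]=-\E[A_i^\pm G(F^i)]$. Since $A_i=A_i^++A_i^-$, we obtain for either choice of sign
\begin{equation}\label{cov}
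\E[FG(F)]=\sum_i\E\big[A_i^\pm\,(G(F)-G(F^i))\big].
\end{equation}
The choice $G(u)=u$ gives $\E T_\pm=1$.

Now let $G$ be a primitive of a non-decreasing function $g:\R\to[-1,1]$. By convexity, $G(F)-G(F^i)\le g(F)\Delta_i$. Multiplying by $A_i^+\ge0$ and by $A_i^-\le0$, we see from \eqref{cov} that
\[
\E[T_-\,g(F)]\le\E[FG(F)]\le\E[T_+\,g(F)].
\]
Therefore
\begin{equation}\label{convex}
\big|\E[g(F)-FG(F)]\big|\le\max_\pm\E|T_\pm-1|\le\max_\pm\sqrt{\Var T_\pm}.
\end{equation}

The functions $g_1(u):=uf_z(u)$ and $g_2(u):=\Phi(z)-\mathbf 1_{\{u\le z\}}$ are non-decreasing with values in $[-1,1]$. By \eqref{steineq} they have primitives with $G_1-G_2=f_z$. Thus, for every $u$,
\[
\mathbf 1_{\{u\le z\}}-\Phi(z)=\big(g_1(u)-uG_1(u)\big)-\big(g_2(u)-uG_2(u)\big).
\]
Put $u=F$, take expectations and apply \eqref{convex} twice.
\end{proof}

We shall bound $\Var T_\pm$ by the Efron--Stein inequality \cite{ES}, in the following form.

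\begin{lemm}\label{efron}
Let $T$ be an integrable function of $(Z_i)_i$ and, for each $j$, let $T_j$ be a function of $(Z_i)_{i\ne j}$. Then $\Var T\le\sum_j\E(T-T_j)^2$.
\end{lemm}

\begin{proof}
Suppose that the right-hand side is finite, and let $\E_j$ denote integration over $Z_j$. The $j$th martingale difference of $T$ is $\E[T-\E_jT\mid\cG_j]$. Since $T-\E_jT=(T-T_j)-\E_j(T-T_j)$, its second moment is at most $\E(T-T_j)^2$. These differences are orthogonal and sum to $T-\E T$.
\end{proof}

\section{Proofs of Theorem \ref{indep} and Theorem \ref{main}}\label{proofs}

We begin with the lemma that takes care of all dependent sums. Given independent random elements $y_1,y_2,\dots$ and a finite set $J$ of indices, write $y_J:=(y_j)_{j\in J}$ and
\[
\|V\|_{q,J}:=\E\big[|V|^q\bigm|y_J\big]^{1/q}.
\]
Inequalities between such conditional norms are meant almost surely.

\begin{lemm}\label{sum}
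Fix $q\in\N$ and a finite set $J$. Let $b\ge0$ be a function of $y_J$, and let $v_k\in[0,1]$ be functions of $y_{J\cup\{k\}}$ such that $\sum_{k\notin J}\E[v_k\mid y_J]\le\Lambda$ for a constant $\Lambda$. Suppose that the random variables $V_k$ satisfy $\|V_k\|_{q,L}\le bv_k$ whenever $L\supset J\cup\{k\}$ and $|L|\le|J|+q$. Then
\[
\Big\|\sum_k|V_k|\Big\|_{q,J}\le b\,(\Lambda+|J|+q).
\]
\end{lemm}

\begin{proof}
H\"older's inequality, applied conditionally on $y_L$ with $L=J\cup\{k_1,\dots,k_q\}$, gives
\[
\E\big[|V_{k_1}\cdots V_{k_q}|\bigm|y_J\big]\le b^q\,\E[v_{k_1}\cdots v_{k_q}\mid y_J].
\]
Sum the right-hand side over $k_q$. At most $|J|+q$ values of $k_q$ lie in $J\cup\{k_1,\dots,k_{q-1}\}$, and for these we use $v_{k_q}\le1$. For the other values, $v_{k_q}$ is independent of the remaining factors given $y_J$. So the summation replaces $v_{k_q}$ by a factor of at most $\Lambda+|J|+q$. Repeat this for $k_{q-1},\dots,k_1$.
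\end{proof}

For the next two lemmas the assumptions of Theorem \ref{indep} are in force. We write $I:=I_{K,s}$, and $C$ denotes constants that depend only on the parameters and may change from line to line. By \eqref{growth} and \eqref{intensity}, the locations of the points that are present are almost surely distinct. Define
\[
\psi(x,y):=\exp\big(-\beta\,\dd_s(x,y)^\alpha\big),\qquad w(x):=\exp\big(-\beta\,\dd_s(x,K)^\alpha\big),
\]
with the value $0$ if an argument is $\partial$. Then \eqref{intensity}, Fubini's theorem and \eqref{growth} give
\begin{equation}\label{integrals}
\sum_k\E w(x_k)\le I,\qquad\sup_y\sum_k\E\psi(x_k,y)\le\int_0^\infty\kappa\,(t/\beta)^{\gamma/\alpha}e^{-t}\,dt\le C.
\end{equation}

For a function $U$ of the sequence $X$, let $D_iU$ be $U$ minus its value when $X_i$ is replaced by $\partial$. These operators commute, and $D_iD_i=D_i$. Put $\zeta_k:=\xi(X_k,\eta)$ if $X_k\ne\partial$ and $\zeta_k:=0$ otherwise. Then $H=\sum_k\zeta_k$ and $D_k\zeta_k=\zeta_k$. In the following lemma the norms refer to $y_k:=x_k$, so that we condition on locations but not on marks.

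\begin{lemm}\label{diff}
We have $\E(\sum_k|\zeta_k|)^4\le C(1+I)^4$. Moreover, if $|J|\le3$ and $i,j\in J$, where $i=j$ is allowed, then
\begin{equation}\label{DDH}
\|D_iD_jH\|_{4,J}\le C\,\psi(x_i,x_j)\,w(x_j).
\end{equation}
\end{lemm}

\begin{proof}
We claim that, whenever $|L|\le8$ and $i,j,k\in L$ (not necessarily distinct),
\begin{equation}\label{key}
\|D_iD_j\zeta_k\|_{4,L}\le C\,\psi(x_k,x_j)\,\psi(x_i,x_j)\,w(x_j).
\end{equation}
By the tower property we may enlarge $L$ so that $|L|=8$. Condition on $x_L$. We may assume that none of $x_i,x_j,x_k$ is $\partial$, since otherwise $D_iD_j\zeta_k=0$.

The variable $D_iD_j\zeta_k$ is a signed sum of four terms. Each is either zero, because $X_k$ has been deleted, or has the form
\[
\xi(X_k,\eta^L\cup\{X_k\}\cup\widehat\cA),
\]
where $\widehat\cA$ consists of some of the at most seven other points indexed by $L$. The process $\eta^L$ and the marks of the points indexed by $L$ are conditionally independent and keep their laws, so \eqref{stab}--\eqref{decay} apply. By \eqref{mom}, $\|D_iD_j\zeta_k\|_{4+p,L}\le C$.

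Let $R:=R(X_k,\eta^L\cup\{X_k\})$ and $r:=\max\{\dd(x_k,x_i),\dd(x_k,x_j)\}$. Suppose that $r>\max\{R,0\}$, say with $r=\dd(x_k,x_i)$. Then $i\ne k$ and $X_i\notin\widehat B(x_k,R)$. By \eqref{radius}, the presence of $X_i$ affects none of the four terms, and they cancel in pairs. Thus $D_iD_j\zeta_k\ne0$ requires that $r=0$ or $R\ge r$. It also requires that one of the four terms is non-zero. Put
\[
\rho:=\max\{\dd_s(x_k,x_i),\ \dd_s(x_k,x_j),\ \dd_s(x_k,K)\}.
\]
Using \eqref{stab} or \eqref{decay}, according to where the maximum is attained, and the inequality $t^{\alpha'}\ge t^\alpha-1$ for $t\geq0$ and $\alpha'\ge\alpha$, we get
\[
\Prob(D_iD_j\zeta_k\ne0\mid x_L)\le C\exp(-c\rho^\alpha).
\]
Since $\frac14-\frac1{4+p}\ge\frac p{20}$, H\"older's inequality yields
\[
\|D_iD_j\zeta_k\|_{4,L}\le C\exp(-cp\rho^\alpha/20)\le C\exp\big(-3\beta(2\rho)^\alpha\big).
\]
Each of $\dd_s(x_k,x_j)$, $\dd_s(x_i,x_j)$ and $\dd_s(x_j,K)$ is at most $2\rho$, and \eqref{key} follows.

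For $i=j=k$, \eqref{key} reads $\|\zeta_k\|_{4,L}\le Cw(x_k)$. Lemma \ref{sum} with $q=4$, $J=\emptyset$, $v_k=w(x_k)$ and $\Lambda=I$ then gives the first assertion. Next apply Lemma \ref{sum} with $q=4$ and
\[
V_k=D_iD_j\zeta_k,\qquad b=C\psi(x_i,x_j)w(x_j),\qquad v_k=\psi(x_k,x_j).
\]
By \eqref{integrals} we may take $\Lambda=C$, so $\sum_k|D_iD_j\zeta_k|$ obeys the bound in \eqref{DDH}. In particular, the series for $H$ still converges absolutely almost surely after one or two points are deleted. Hence $D_iD_jH=\sum_kD_iD_j\zeta_k$, which proves \eqref{DDH}.
\end{proof}

Now let $\Delta_i$, $A_i$ and $T_\pm$ be as in Section \ref{bounds}, with $F=H$.

\begin{lemm}\label{var}
We have $\sum_i\E\Delta_i^2\le CI$ and $\Var T_\pm\le CI$.
\end{lemm}

\begin{proof}
Let $x_k'$ be the location of $X_k'$. In this proof the norms refer to $y_k:=(x_k,x_k')$, and $D_j$ acts on functions of $(X,X')$ by replacing both $X_j$ and $X_j'$ by $\partial$. For functions of $X$ alone this changes nothing. Put
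\[
w_j:=\tfrac12\big(w(x_j)+w(x_j')\big),\qquad\psi_{jj}:=1,\qquad\psi_{ij}:=\tfrac12\big(\psi(x_i,x_j)+\psi(x_i',x_j)\big)\quad(i\ne j).
\]
These variables lie in $[0,1]$. The sequences $X$ and $X^i$ have the same law and agree once the $i$th point is deleted. Hence
\[
D_i\Delta_i=\Delta_i=(D_iH)(X)-(D_iH)(X^i),\qquad D_j\Delta_i=(D_iD_jH)(X)-(D_iD_jH)(X^i)\quad(j\ne i),
\]
and \eqref{DDH} gives, for $|J|\le3$ and $i,j\in J$,
\begin{equation}\label{DDelta}
\|D_j\Delta_i\|_{4,J}\le C\psi_{ij}w_j.
\end{equation}
The case $i=j$ and \eqref{integrals} show that $\sum_i\E\Delta_i^2\le C\sum_i\E w_i\le CI$.

The bound \eqref{DDelta} also holds for $D_jA_i$. To see this, regard $A_i$ as the integral of $\Delta_i$ over the coordinates $Z_l$ with $l>i$. If $j>i$, then $D_jA_i=0$. If $j\le i$, then $D_jA_i=\E[D_j\Delta_i\mid\cG_i]$. With $J':=J\cap\{1,\dots,i\}$, independence and Jensen's inequality then give
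\[
\|D_jA_i\|_{4,J}=\|D_jA_i\|_{4,J'}\le\|D_j\Delta_i\|_{4,J'}\le C\psi_{ij}w_j.
\]
In particular $A_i=D_iA_i$, $\Delta_i$ and $D_j\Delta_i$ all have $\|\cdot\|_{4,J}$-norm at most $C$.

The maps $a\mapsto a^\pm$ are $1$-Lipschitz and vanish at $0$, so
\[
|D_j(A_i^\pm\Delta_i)|\le|A_i|\,|D_j\Delta_i|+|D_jA_i|\,\big(|\Delta_i|+|D_j\Delta_i|\big).
\]
By the Cauchy--Schwarz inequality, $\|D_j(A_i^\pm\Delta_i)\|_{2,J}\le C\psi_{ij}w_j$ for $|J|\le3$ and $i,j\in J$. We sum over $i$ by Lemma \ref{sum}, with $q=2$, $J=\{j\}$, $b=Cw_j$ and $v_i=\psi_{ij}$; by \eqref{integrals} we may take $\Lambda=C$. This shows that $D_jT_\pm=\sum_iD_j(A_i^\pm\Delta_i)$ converges absolutely and that $\|D_jT_\pm\|_{2,\{j\}}\le Cw_j$. As $T_\pm-D_jT_\pm$ does not depend on $Z_j$, Lemma \ref{efron} yields
\[
\Var T_\pm\le\sum_j\E(D_jT_\pm)^2\le C\sum_j\E w_j\le CI.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
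Absolute convergence and the bound on $\E H^4$ are contained in Lemma \ref{diff}. The bound on $d_K$ follows by inserting Lemma \ref{var} into Lemma \ref{stein}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (b), let $X_1,\dots,X_n$ be the points of $\cX_n$. Then \eqref{intensity} holds with $s=n$, and $\eta^L$ has the law of $\cX_{n-8}$ whenever $|L|=8$. So (b) is a special case of Theorem \ref{indep}.

For (a), fix $\varepsilon\in(0,1/400]$. Write $s\Q=\sum_{i\in\N}\nu_i$, where the masses $\lambda_i:=\nu_i(\XX)$ satisfy $\sum_i\lambda_i^2\le\varepsilon$. To do so, partition $\XX$ into sets $B_1,B_2,\dots$ of finite measure, some possibly empty. Then write the restriction of $s\Q$ to $B_m$ as a sum of $N_m$ equal measures, with $N_m$ so large that $(s\Q(B_m))^2/N_m\le2^{-m}\varepsilon$.

Realize $\cP_s$ as the superposition of independent Poisson processes $\pi_i$ with intensity measures $\nu_i\otimes\Q_\MM$. Let $\Omega_\varepsilon$ be the event that no $\pi_i$ has more than one point, so that $\Prob(\Omega_\varepsilon^c)\le\sum_i\lambda_i^2\le\varepsilon$. On $\Omega_\varepsilon$ let $X_i$ be the point of $\pi_i$, or $\partial$ if there is none. Conditionally on $\Omega_\varepsilon$ the $X_i$ are independent, and the law of $X_i$ restricted to $\widehat\XX$ is $(1+\lambda_i)^{-1}\nu_i\otimes\Q_\MM$. Thus \eqref{intensity} holds.

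For $|L|=8$, the conditional law of $\eta^L$ is the law of $\cP_s$ given the event
\[
\Omega_\varepsilon\cap\{\pi_j=\emptyset\text{ for all }j\in L\}.
\]
This event has probability at least $1-\varepsilon-8\sqrt\varepsilon\ge\frac12$, so conditioning on it at most doubles the expectation of any non-negative variable. Hence $(\xi_s,\eta^L)$ is admissible at scale $s$ once $C_{stab}$, $C_p$ and $C_K$ are doubled, which does not affect $I_{K,s}$. Theorem \ref{indep} therefore applies, with a constant independent of $\varepsilon$, to a variable $H^\varepsilon$ distributed as $H_s$ given $\Omega_\varepsilon$.

Let $\varepsilon\to0$. Since $\Prob(\Omega_\varepsilon)\to1$, the series $H_s$ converges absolutely almost surely, and the law of $H^\varepsilon$ tends to that of $H_s$ in total variation. The fourth moments of the $H^\varepsilon$ are bounded, so their means and variances tend to those of $H_s$, which are finite. The standardized variables thus converge in distribution, and the bound on $d_K$ passes to the limit.
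\end{proof}

\end{document}
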